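# Rotating spirals in segregated systems: nonlinear reactions and the sharp growth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salort, Terracini, Verzini and Zilio characterized the boundary data that support a rotating spiral of $K$ segregated species, assuming that all species have the same linear reaction $\mu u$ with $\mu<\pi^2$. We prove existence, uniqueness and spiral asymptotics for nonlinear reactions that may depend on the species and on position. The constant $\pi^2$ is replaced by a threshold $\Lambda(\omega)$ that grows linearly with the angular speed and is sharp in this class for every $\omega$. We also show that Lipschitz constants of order $K$ are admissible, and that this order is optimal.

## 1. Introduction

### 1.1 The problem

Let $B\subset\mathbb C$ be the unit disc, $z=re^{i\theta}$, $K\ge3$, $a_{jk}>0$ and $\omega\in\mathbb R$. Species are indexed modulo $K$. Put
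$$L=-\Delta+\omega\partial_\theta .$$
Fix an increasing sequence $(\theta_j)_{j\in\mathbb Z}$ with $\theta_{j+K}=\theta_j+2\pi$. Fix Lipschitz *traces* $\varphi_j\ge0$ on $\partial B$, with $\varphi_j>0$ exactly on the arc $\theta_{j-1}<\theta<\theta_j$.

For $s\in(0,\infty)^K$, let $\mathcal S(s)$ be the set of $K$-tuples of bounded nonnegative functions $u_j\in H^1(B)\cap C(\overline B\setminus\{0\})$ such that $u_ju_k=0$ for $j\neq k$, $u_j=s_j\varphi_j$ on $\partial B$, and, weakly in $B$,
$$
Lu_j\le f_j(z,u_j),\qquad 
L\Big(u_j-\sum_{k\ne j}\frac{a_{jk}}{a_{kj}}u_k\Big)\ge f_j(z,u_j)-\sum_{k\ne j}\frac{a_{jk}}{a_{kj}}f_k(z,u_k). \tag{1}
$$
These inequalities describe waves rotating with speed $\omega$ in the limit $\beta\to\infty$ of
$$\partial_tu_j-\Delta u_j=f_j-\beta u_j\sum_{k\ne j}a_{jk}u_k .$$

As in [1], we study the following configurations. An element of $\mathcal S(s)$ is a **spiral** if there are $K$ simple arcs $\Gamma_j$ from $0$ to $e^{i\theta_j}$ such that:

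- the arcs meet only at $0$ and, apart from their endpoints, are $C^1$ curves in $B$;
- $\Omega_j=\{u_j>0\}\cap B$ is the Jordan domain bounded by $\Gamma_{j-1}$, $\Gamma_j$ and the $j$-th boundary arc.

Nothing is assumed about how the arcs wind at $0$. We write
$$
n=\frac K2,\qquad \alpha=\frac1{2\pi}\log\prod_{j=1}^K\frac{a_{j,j+1}}{a_{j+1,j}},\qquad \nu=n-i\alpha,\qquad \gamma=n+\frac{\alpha^2}{n},
$$
and define $c_j$, $j\in\mathbb Z$, by $c_0=1$ and $c_{j+1}=-(a_{j,j+1}/a_{j+1,j})c_j$.

### 1.2 Previous results

Terracini, Verzini and Zilio [2] proved that, for $\omega=0$ and $f_j=0$, the interfaces at a multiple point are asymptotically logarithmic spirals. The best result we know for the problem above is the following.

**Theorem** (Salort, Terracini, Verzini, Zilio [1, Theorem 1.1]). *Let $f_j=\mu u$ for all $j$, with $\mu<\pi^2$. There is $\bar s\in(0,\infty)^K$, independent of $\mu$ and $\omega$, such that $\mathcal S(s)$ contains a spiral if and only if $s$ is a multiple of $\bar s$. The spiral is unique, vanishes to order $\gamma$ at $0$, and is asymptotically logarithmic.*

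Later work on nonlinear reactions concerns other settings. Li and Terracini [3] obtain rotating waves by bifurcation, for three logistic species at finite $\beta$. Spadaro, Verzini and Zilio [4] classify equivariant segregated waves on the circle $\mathbb S^1$. Li and Terracini [5] treat one-dimensional and radial profiles.

### 1.3 New results

The reactions $f_j(z,u)$, $u\geq 0$, are always measurable in $z$ and satisfy $f_j(z,0)=0$. Their *slopes* are the quotients $(f_j(z,u)-f_j(z,u'))/(u-u')$.

We say that **property (P)** holds if the following three statements are true.

1. For each $t>0$ there is exactly one pair $(s,U)$ such that $\sum_{j=1}^K s_j=t$ and $U\in\mathcal S(s)$ is a spiral.
2. Each $s_j$ is a continuous, strictly increasing function of $t$.
3. For each spiral there is $A\in\mathbb C\setminus\{0\}$ such that, for every $\kappa\in(0,1)$, as $r\to0$,
$$
\begin{aligned}
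c_ju_j&=\operatorname{Re}(Az^\nu)+O(r^{\gamma+\kappa}),\quad |z^\nu|\asymp r^\gamma &&\text{in }\Omega_j,\\
n\theta-\alpha\log r+\arg A&=(j+\tfrac12)\pi+O(r^\kappa)&&\text{on }\Gamma_j .
\end{aligned}\tag{2}
$$
Here $\theta$ is continued from the boundary interval $(\theta_{j-1},\theta_j)$.

Let $\lambda_\omega(D)$ be the principal Dirichlet eigenvalue of $L$ in $D$. Define
$$
\Lambda(\omega)=\inf\{\lambda_\omega(D):\ D\text{ a smooth Jordan domain},\ \overline D\subset B\setminus\{0\}\}.
$$

**Theorem 1.** *If the slopes lie in $[-M,\mu]$, with $M$ arbitrary and $\mu<\Lambda(\omega)$, then (P) holds for all traces. If $f_j(z,u)\le0$ for $u\ge R_0$, it suffices that the slopes be at most $\mu$ and bounded below on bounded $u$-intervals.*

Let $\mathsf j_q$ denote the first positive zero of the Bessel function $J_q$.

**Theorem 2.** (a) *We have*
$$
\max_{0\le a\le1/2}\Big(a|\omega|+\mathsf j^{\,2}_{\sqrt{1/4-a^2}}\Big)\le\Lambda(\omega)\le\pi^2+\tfrac32|\omega| .
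$$
*In particular $\Lambda(0)=\pi^2$, $\Lambda(\omega)>\pi^2$ for $\omega\ne0$, and $\Lambda(\omega)\ge \mathsf j_0^2+|\omega|/2$.*

(b) *For all $K$, $(a_{jk})$, $\omega$ and $\mu>\Lambda(\omega)$, there are traces and a bounded function $V\le\mu$ such that statement 1 of (P) fails for $f_j=V(z)u$.*

**Theorem 3.** *There are absolute constants $c_*,C_*>0$ with the following properties.*

(a) *If the slopes lie in $[-M,M]$ and $M+\omega^2\le c_*K$, then (P) holds for all $(a_{jk})$ and all traces.*

(b) *For every $K$, with $\omega=0$ and $a_{jk}=1$, there are traces and a function $V$ with $|V|\le C_*K$ such that (P) fails for $f_j=V(z)u$.*

For $f_j=\mu u$, property (P) gives $s(t)=t\bar s$ with $\bar s$ independent of $\mu$ and $\omega$ (Section 4). Thus the theorem of [1] is a special case. Its conclusion now holds for **every** $\mu>0$, provided either $|\omega|\ge2\mu$ or $K\ge(\mu+4\mu^2)/c_*$.

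Theorem 1 also covers the logistic reactions $f_j=\mu_ju-b_ju^2$, with $b_j>0$ and $\mu_j<\Lambda(\omega)$, for boundary data of any size.

The sharpness statements refer to the class of position-dependent reactions. We do not determine the optimal threshold in the subclass $f_j=\mu u$.

The lifting to the universal cover comes from [2], and our count of nodal domains develops that of [1, Section 4]. In place of separation of variables we use a conjugate function and the Bers–Vekua similarity principle, as in [6]. Section 6 uses an idea from [7]: constructing a positive multiplier separately on each nodal domain.

## 2. The lifted problem and the origin

Let $V\in L^\infty(B)$ be real. We use standard elliptic estimates [8, Chapters 8–9]. Solutions of $Lv=Vv$ are in $W^{2,q}_{\rm loc}$ for all $q<\infty$. Continuous solutions with Lipschitz boundary values are $H^1$ and Hölder continuous up to a smooth boundary, with uniform estimates.

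We also use the Hartman–Wintner theorem [9]. A nontrivial solution vanishes to a finite order $m$ at each interior zero. Near that zero, the zero set consists of $2m$ arcs separating sectors of alternating sign.

Let $\widetilde B=\{(r,\theta):0<r\le1,\ \theta\in\mathbb R\}$ and $\tau(r,\theta)=(r,\theta+2\pi)$. A function on $\widetilde B$ is *twisted* if
$$v\circ\tau=\sigma v,\qquad \sigma=e^{2\pi i\nu}=(-1)^Ke^{2\pi\alpha}.$$
The function $z^\nu$ is twisted, $|z^\nu|=r^ne^{\alpha\theta}$, and $c_{j+K}=\sigma c_j$.

Let $I_j=\{1\}\times(\theta_{j-1},\theta_j)$. For $s\in\mathbb R^K$, of arbitrary signs, let $\Phi_s=c_js_j\varphi_j$ on $\overline{I_j}$. Let $N(V)$ be the space of real twisted $v\in C(\widetilde B)$ such that
$$
Lv=Vv,\qquad v|_{r=1}=\Phi_s\ \text{ for some }s=s(v)\in\mathbb R^K,\qquad \|v\|:=\sup\frac{|v|}{|z^\nu|}<\infty .
$$

Call $v\in N(V)$ **regular** if:

- its zero set is a union of disjoint curves $\Gamma_j$, $j\in\mathbb Z$, that are $C^1$ in the interior and run from $r=0$ to $(1,\theta_j)$;
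- $v/c_j>0$ on $I_j$ and on the strip $D_j=D_j(v)$ between $\Gamma_{j-1}$ and $\Gamma_j$.

**The conjugate function.** Identify vectors with complex numbers, so that $\nabla=2\partial_{\bar z}$ and the drift of $L$ is $\mathbf b=i\omega z$. Let $Lv=Vv$, and let $p>0$ be a single-valued solution of the adjoint equation
$$-\Delta p-\omega\partial_\theta p=Vp. \tag{3}$$
The field $X=p\nabla v-v\nabla p-pv\,\mathbf b$ is divergence free. Hence on the cover there is a real function $\tilde v$ with $\nabla\tilde v=iX$. Direct computation gives
$$
F:=v+i\tilde v/p,\qquad 2\partial_{\bar z}F=\frac{\nabla p}{p}\,\overline F+\mathbf b\operatorname{Re}F . \tag{4}
$$

On a small disc $B_{r_0}$, equation (3) has a $C^1$ solution with $\frac12\le p\le2$ and $|\nabla p|\le C$. If $F$ is twisted, then $\beta=\partial_{\bar z}F/F$ (set to $0$ where $F=0$) is single-valued and bounded. Its Cauchy transform $h$ satisfies $\partial_{\bar z}h=\beta$ and belongs to $C^\kappa$ for all $\kappa<1$. Therefore
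$$
F=e^hz^\nu H,\qquad H\text{ holomorphic and single-valued in }B_{r_0}\setminus\{0\}. \tag{5}
$$

**Lemma 1.** *Let $v\in N(V)$ and $0<\kappa<1$. There is $A\in\mathbb C$ such that*
$$|v-\operatorname{Re}(Az^\nu)|\le C\|v\|\,r^\kappa|z^\nu|,\qquad |A|\le C\|v\|, \tag{6}$$
*where $C$ is uniform for bounded $V$ and $\omega$.*

*If $v\ne0$, there are an integer $m\ge0$ and $r_1>0$ such that the zero set in $\{r\le r_1\}$ consists of disjoint graphs*
$$(n+m)\theta-\alpha\log r=\mathrm{const}+k\pi+O(r^\kappa),\qquad k\in\mathbb Z.$$
*They bound sectors $\Sigma_k$ of alternating sign, with $\tau\Sigma_k=\Sigma_{k+K+2m}$. In each sector $v\to0$ as $r\to0$. Finally, $m=0$ if and only if $A\neq0$.*

*Proof.* Interior estimates give $|\nabla v|+|X|\le C\|v\||z^{\nu-1}|$ near $r=0$. So $\tilde v$ has a common limit along all rays, which we normalize to $0$. Then $F$ is twisted and $|F|\le C\|v\||z^\nu|$. The function $H$ in (5) is thus bounded by $C\|v\|$, and (6) follows with $A=e^{h(0)}H(0)$.

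If $v\ne0$, then $H\not\equiv0$ by unique continuation. Let $m$ be its order at $0$. Then
$$v=\operatorname{Re}(A_mz^{\nu+m})+R,\qquad A_m\neq0,\qquad R=O(r^{m+\kappa}|z^\nu|).$$
Since $\Delta R=\omega v_\theta-Vv=O(r^m|z^\nu|)$, interior estimates give the same bound for $r\nabla R$ as for $R$. The implicit function theorem yields the graphs. In each sector, $|v|\le Cr^{n+m+\alpha^2/(n+m)}$. ∎

The next lemma shows that every spiral has a lift of finite norm, however its interfaces wind.

**Lemma 2.** *Assume the slopes are bounded. The formula $v=c_ju_j$ on $D_j$ gives a bijection between spirals and the regular functions $v\in N(V)$ for which*
$$V=\frac{f_j(z,v/c_j)}{v/c_j}\quad\text{on }D_j(v),\qquad j\in\mathbb Z. \tag{7}$$

*Proof.* Let $v$ be regular and satisfy (7). By Lemma 1 and interior estimates, the corresponding $u_j$ are bounded and belong to $H^1(B)$. Near $\Gamma_j$ we have $u_j=(v/c_j)^+$ and $u_{j+1}=(v/c_{j+1})^+$, so Kato's inequality gives the first inequality in (1). There the second one is an equality for the indices $j$ and $j+1$. For the other indices it follows from the first. The origin has zero capacity, so (1) holds in $B$.

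Conversely, take a spiral. Lift $\Omega_j$ to the strip $D_j$ adjacent to $I_j$, and define $v$ and $V$ as in the statement. Near $\Gamma_j$, the second inequalities in (1) for $j$ and $j+1$ are opposite inequalities for $v$. Hence $Lv=Vv$, and by Hartman–Wintner $\nabla v\ne0$ on the interior of $\Gamma_j$. It remains to prove $\|v\|<\infty$.

Construct $\tilde v$ in $\{r<r_0\}$. On $\Gamma_j$ we have $\nabla\tilde v=ip\nabla v$. So $(-1)^j\tilde v$ increases strictly along the initial part of $\Gamma_j$, oriented away from the origin. Let $\ell_j$ be the limit of $\tilde v$ at the origin along $\Gamma_j$. Then $\ell_j<+\infty$ for even $j$, and $\ell_j>-\infty$ for odd $j$.

Since $u_j\in H^1(B)$, there are radii $\varrho_k\to0$ with $\int_{\partial B_{\varrho_k}}\sum_j|\nabla u_j|\to0$. Each component of $D_j\cap\{r=\varrho_k\}$ has its endpoints on $\Gamma_{j-1}\cup\Gamma_j$. On these components, $|v|$ and the oscillation of $\tilde v$ therefore tend to $0$ uniformly. At least one component joins $\Gamma_{j-1}$ to $\Gamma_j$. Hence all $\ell_j$ are finite and equal.

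Normalize them to $0$. The constant $\tilde v\circ\tau-\sigma\tilde v$ then vanishes, so $F$ is twisted. Moreover $F\to0$ uniformly on $\overline{D_j}\cap\{r=\varrho_k\}$ for each $j$.

For small $r$ we now have $(-1)^j\operatorname{Re}F>0$ in $D_j$ and $(-1)^j\operatorname{Im}F>0$ on $\Gamma_j$. Thus $F\ne0$, and it has a continuous argument with
$$|\arg F-j\pi|\le\pi/2\quad\text{on }\overline{D_j}. \tag{8}$$
It follows that $\log F\circ\tau=\log F+2\pi i\nu$. With $h$ as in (5), the function
$$G=\exp\frac{\log F-h}{\nu}$$
is single-valued, holomorphic and zero-free in a punctured disc, with winding number one. Also
$$\log|G|=\frac{n\log|F|-\alpha\arg F}{|\nu|^2}+O(1).$$
By (8) for $j=1,\dots,K$, $G$ is uniformly bounded on the circles $r=\varrho_k$. By the maximum principle its singularity is removable, and it has a simple zero at $0$. Thus $\log G=\log z+O(1)$ and $F=O(|z^\nu|)$. ∎

## 3. The linear problem

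Bounded sets of potentials carry the weak-$*$ topology of $L^\infty(B)$.

**Lemma 3.** *For every $V$ and $\omega$, $N(V)\ne\{0\}$. The set of triples $(V,\omega,v)$ with $|V|,|\omega|\le M$, $v\in N(V)$ and $\|v\|=1$ is compact, with the norm topology in $v$.*

*Proof.* For a sequence of such triples, elliptic estimates give a subsequence with $V_k\rightharpoonup V$, $\omega_k\to\omega$, and $v_k\to v\in N(V)$ locally uniformly on $\widetilde B$. We may assume that the coefficients $A_k$ in (6) converge. Then (6) gives $\|v_k-v\|\to0$.

For existence we compute a Fredholm index. Let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of real twisted functions with norms
$$\big\||z^{1-\nu}|(|v|+|\nabla v|)\big\|_{L^4(B)}\qquad\text{and}\qquad\|z^{1-\nu}g\|_{L^4(B)} .$$
The Cauchy transform $\mathcal T:L^4(B)\to C(\overline B)$ is compact. For $g\in\mathcal Y$, put $w=\frac14z^{\nu-1}\mathcal T(z^{1-\nu}g)$. Since $\partial_{\bar z}w=g/4$ is real, the form $2\operatorname{Re}(w\,dz)$ is closed. Let $Pg$ be its primitive vanishing at $r=0$ along rays. Then $Pg$ is twisted, and
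$$\Delta Pg=g,\qquad |Pg|+r|\nabla Pg|\le C|z^\nu|\,\|\mathcal T(z^{1-\nu}g)\|_\infty .$$
Hence $Jv=P(\omega v_\theta-Vv)$ defines a compact operator on $\mathcal X$. Its trace is compact as a map into the twisted Lipschitz functions on $r=1$.

For real twisted Lipschitz $\Phi$, write $e^{-\alpha\theta}\Phi=\sum_{k\in n+\mathbb Z}\widehat\Phi_ke^{ik\theta}$. Set
$$\Pi\Phi=(\widehat\Phi_k)_{|k|<n},\qquad E\Phi=2\operatorname{Re}\sum_{m\ge0}\widehat\Phi_{n+m}z^{\nu+m}.$$
As $\widehat\Phi_{-k}=\overline{\widehat\Phi_k}$, we regard $\Pi\Phi$ as a point of $\mathbb R^{K-1}$. The function $E\Phi$ is harmonic, has $\|E\Phi\|<\infty$, and has trace $\Phi$ when $\Pi\Phi=0$. By M. Riesz's theorem, $E$ is bounded into $\mathcal X$.

The operator
$$(v,s)\mapsto\big(v-Jv-E(\Phi_s-Jv|_{r=1}),\ \Pi(\Phi_s-Jv|_{r=1})\big)$$
from $\mathcal X\times\mathbb R^K$ to $\mathcal X\times\mathbb R^{K-1}$ is a compact perturbation of $(v,s)\mapsto(v,0)$. It has index one, so its kernel contains some $(v,s)\ne0$. Then $v\in N(V)$ with trace $\Phi_s$, and in particular $v\ne0$. ∎

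A *nodal domain* is a component of $\{v\neq0\}\cap\{r<1\}$ in the cover. It is *periodic* if $\tau^kD=D$ for some $k\ne0$. A nonperiodic nodal domain projects injectively into $B\setminus\{0\}$.

A **pocket** is a simply connected, nonperiodic nodal domain $D$ such that $D\cap\{|v|\ge\varepsilon\}$ is compact for every $\varepsilon>0$. We identify a pocket with its projection. Regular functions have no pockets.

**Lemma 4.** *If $0\ne v\in N(V)$ has no pocket, then $v$ or $-v$ is regular, and $A\ne0$ in (6).*

*Proof.* Say that a nodal domain *abuts* on $I_j$ if $s_j\ne0$ and its closure meets $I_j$. Exactly one nodal domain abuts on each arc with $s_j\neq0$.

*Step 1: all nodal domains are simply connected.* Otherwise a Jordan curve in one of them encloses another. Only finitely many nodal domains meet the enclosed compact set, and an innermost one is a pocket.

*Step 2: every nonperiodic nodal domain $D$ abuts on an arc.* Some segment $[r_1,1]\times\{\theta_*\}$ meets only finitely many nodal domains. If $s\ne0$, choose $\theta_*$ with $\Phi_s(\theta_*)\ne0$. If $s=0$, odd reflection in $\log r$ makes Hartman–Wintner applicable on $r=1$.

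The translates of $D$ are distinct. So $D$ meets only finitely many translates of this segment, and only finitely many sectors. Being connected, $D$ is therefore bounded in $\{r\ge r_1\}$. Also $v\to0$ in $D$ as $r\to0$. If $D$ abutted on no arc, it would be a pocket.

*Step 3: no nodal domain is periodic.* A periodic domain contains a periodic curve separating $r=0$ from $r=1$. Any other nodal domain containing a sector then abuts on no arc, so it is periodic by Step 2. The distinct domains containing $\Sigma_0$ and $\Sigma_1$ would thus contain disjoint separating curves. The inner curve would cut the other domain off from its sector, which is impossible.

*Step 4: counting.* Distinct sectors lie in distinct nodal domains. Indeed, suppose $\Sigma_k,\Sigma_l\subset D$ with $k<l$. A simple curve in $D$ running to $r=0$ through these two sectors separates the domain containing $\Sigma_{k+1}$ from $r=1$. This contradicts Steps 2 and 3.

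Thus sectors inject into nodal domains, and arcs with $s_j\ne0$ map onto nodal domains. Both maps commute with the free action of $\tau$. Counting orbits gives
$$K+2m\le\#\{1\le j\le K:\ s_j\ne0\}\le K .$$
So $m=0$, $A\ne0$, all $s_j\neq0$, and both maps are bijections.

Let $D_j$ be the domain abutting on $I_j$. Choose a simple piecewise smooth curve $Q_j\subset D_j\cup I_j$ from $r=0$ to a point of $I_j$. We require that $Q_{j+K}=\tau Q_j$ and that $Az^\nu$ be real on $Q_j$ for small $r$. These curves are disjoint, so they have the same order at both ends. Hence $D_j$ and $D_{j+1}$ contain consecutive sectors and have opposite signs. All $s_j$ therefore have one sign, which we may take to be positive.

*Step 5: the zero set.* The strip $R_j$ between $Q_j$ and $Q_{j+1}$ meets only the domains $D_j$ and $D_{j+1}$. At a critical zero $z_0\in R_j$ there would be at least four local sectors of alternating sign. A Jordan curve in $D_j\cup\{z_0\}$ would then disconnect $D_{j+1}$. So the interior zero set is a $C^1$ one-dimensional manifold.

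In $R_j$ this manifold has exactly one end at $r=0$. Every other end converges to $(1,\theta_j)$, the only boundary zero in $\overline{R_j}$. Thus one component $\Gamma_j$ joins $r=0$ to $(1,\theta_j)$. Any other component would enclose a nodal domain abutting on no arc. ∎

**Lemma 5.** *If $v\in N(V)$ has a pocket $D$, then*
$$\lambda_0(D)\le\operatorname{ess\,sup}V\qquad\text{and}\qquad\Lambda(\omega)\le\operatorname{ess\,sup}V.$$

*Proof.* Let $u=|v|$ on $D$. Test $Lu=Vu$ with $(u-\varepsilon)^+$. The drift term integrates to zero, and letting $\varepsilon\to0$ gives the first inequality.

Next exhaust $D$ by smooth Jordan domains. Their principal eigenvalues decrease to some $\lambda\ge\Lambda(\omega)$. By Harnack's inequality, the normalized eigenfunctions subconverge to a positive solution of $L\phi=\lambda\phi$ in $D$.

If $\operatorname{ess\,sup}V<\lambda$, the generalized principal eigenvalue of $L-V$ in $D$ is therefore positive. By Berestycki, Nirenberg and Varadhan [10, Theorem 1.1], this implies, in any bounded domain, that a bounded subsolution tending to $0$ at the boundary is nonpositive. This contradicts $u>0$. ∎

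**Lemma 6.** *Let $v$ be regular, with curves $Q_j$ as above, and let $M>0$. If $v'\in N(V')$, $|V'|\le M$, and $\|v'-v\|$ is small enough, then $v'$ is regular and $Q_j\subset D_j(v')\cup I_j$. Any given compact subset of $D_j(v)$ lies in $D_j(v')$ when $\|v'-v\|$ is small enough.*

*Proof.* By (6), $|v|\ge\delta|z^\nu|$ on $\bigcup_jQ_j$ for some $\delta>0$. So $v'$ has the sign of $v$ on these curves. Similarly, a given compact subset of $D_j(v)$ is joined to $Q_j$ within $\{v'\ne0\}$ when $v'$ is close to $v$.

Choose such compact sets whose projections fill $B$ up to a set of small area. A pocket of $v'$ must avoid these projections. This contradicts Lemma 5 and the Faber–Krahn inequality. Now apply Lemma 4. ∎

## 4. The nonlinear problem

Call $V$ **good** if every nonzero element of $N(V)$ is regular up to sign. By Lemmas 4 and 5, $V$ is good whenever $\operatorname{ess\,sup}V<\Lambda(\omega)$.

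The reaction in (7) depends on the index of the nodal domain, not just on the value of $v$. So the difference of two spirals need not solve a linear equation with bounded potential. It does when they are close, and a covering argument turns this into global uniqueness.

**Proposition 7.** *Let $M,\mu\ge0$, and suppose every element of $\mathcal V=\{V:-M\le V\le\mu\}$ is good. Then (P) holds for all reactions with slopes in $[-M,\mu]$.*

*Proof.* For good $V$, the functional $v\mapsto\sum s_j(v)$ is injective on $N(V)$. By Lemma 3 there is a unique $v[V]\in N(V)$ with $\sum s_j=1$, and it is regular. The compactness in Lemma 3 shows that $V\mapsto v[V]$ is continuous on the compact, convex, metrizable set $\mathcal V$.

Let $\mathcal Z$ be the set of $(\lambda,t,v)$ such that $\lambda\in[0,1]$, $t>0$, and $v$ is the lift of a spiral for the reactions $\lambda f_j$ with $\sum s_j=t$. By Lemma 2, $v=t\,v[V]$, where $V\in\mathcal V$ is given by (7) for $\lambda f_j$. We show that the projection
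$$\mathcal Z\to[0,1]\times(0,\infty)$$
is a proper local homeomorphism.

*Properness.* Let $(\lambda_k,t_k,v_k)\in\mathcal Z$ with $(\lambda_k,t_k)\to(\lambda,t)$ and $t>0$. Along a subsequence $V_k\rightharpoonup V$, so $v_k\to v=t\,v[V]$, which is regular. By Lemma 6, each point of $D_j(v)$ eventually lies in $D_j(v_k)$. Thus (7) passes to the limit by dominated convergence, and $(\lambda,t,v)\in\mathcal Z$.

*Local structure.* Fix $(\lambda_0,t_0,v_0)\in\mathcal Z$, with its curves $Q_j$ and strips $R_j$. For $z\in R_j$ and $\xi\in\mathbb R$, set
$$g(z,\xi)=c_jf_j\big(z,(\xi/c_j)^+\big)+c_{j+1}f_{j+1}\big(z,(\xi/c_{j+1})^+\big).$$
This function has slopes in $[-M,\mu]$, and $g(\tau z,\sigma\xi)=\sigma g(z,\xi)$. Consider, for twisted $w$, the problem
$$Lw=\lambda g(z,w),\qquad \|w\|<\infty,\qquad w|_{r=1}=\Phi_s,\qquad \textstyle\sum s_j=t. \tag{9}$$

The map
$$V\mapsto\frac{\lambda g(z,t\,v[V])}{t\,v[V]}$$
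sends $\mathcal V$ to itself. It is continuous, because the zero set of $v[V]$ has measure zero. By the Schauder–Tychonoff theorem it has a fixed point, so (9) has a solution.

The difference of two solutions lies in $N(V')$ for some $V'\in\mathcal V$ and has $\sum s_j=0$, so it vanishes. The unique solution $w(\lambda,t)$ is continuous in $(\lambda,t)$ by compactness.

Now suppose $w=t\,v[V]$ is close to $v_0$. By Lemma 6, $R_j$ meets only the nodal domains $D_j(w)$ and $D_{j+1}(w)$. Hence $g(z,w)=c_jf_j(z,w/c_j)$ on $D_j(w)$. It follows that $w(\lambda_0,t_0)=v_0$, and that near $(\lambda_0,t_0,v_0)$ the set $\mathcal Z$ is the graph of $w(\lambda,t)$.

*Conclusion.* The fibres of a proper local homeomorphism over a connected base all have the same finite cardinality. For $\lambda=0$ the fibre is the single point $t\,v[0]$. This proves statement 1 of (P).

For $\lambda=1$ and $t$ near $t_0$, subtracting the equations (9) gives
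$$w(1,t)-w(1,t_0)=(t-t_0)\,v[V']$$
for some $V'\in\mathcal V$. All $s_j(v[V'])$ lie in $(0,1)$, which proves statement 2. Statement 3 follows from Lemma 1, since $A\ne0$ by Lemma 4. ∎

**Proof of Theorem 1.** Since $\Lambda(\omega)\ge\lambda_0(B)>0$, we may assume $M,\mu\ge0$. Proposition 7 gives the first assertion.

For the second, fix $T>0$ and put $R=\max(R_0,\,T\max_j\|\varphi_j\|_\infty)$. Testing (1) with $(u_j-R)^+$ gives $u_j\le R$ whenever $t\le T$. This holds both for $f_j$ and for the truncated reactions $f_j(z,\min(u,R))$. So the two problems have the same spirals for $t\le T$, and the first assertion applies to the truncated one. ∎

**The case $f_j=\mu u$.** Let $v$ be the lift of a spiral, and let $k\in n+\mathbb Z$ with $|k|<n$. The $k$-th Fourier coefficient of $e^{-\alpha\theta}v$ solves an equation
$$y''+y'/r-(k-i\alpha)^2y/r^2=\mathrm{const}\cdot y .$$
The indicial roots have real parts less than $n$, while $y=O(r^n)$. Hence $y=0$, and $\Pi\Phi_s=0$. Therefore $E\Phi_s$ belongs to the one-dimensional space $N(0)$ for $\omega=0$. This determines $s$ up to a factor, independently of $\mu$ and $\omega$.

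## 5. Proof of Theorem 2

### 5.1 The bounds on $\Lambda$

Let $D$ be a smooth Jordan domain with $\overline D\subset B\setminus\{0\}$, and let $(\lambda,\phi)$ be its principal eigenpair. By reflection we may assume $\omega\ge0$.

The angle $\theta$ has a single-valued branch on $D$. The function $w=e^{-a\theta}\phi$ satisfies
$$-\Delta w+(\omega-2a/r^2)w_\theta-a^2w/r^2=(\lambda-a\omega)w .$$
Multiplying by $w$ and integrating gives
$$(\lambda-a\omega)\int w^2=\int\Big(w_r^2+\frac{w_\theta^2-a^2w^2}{r^2}\Big).$$

The domain $D$ contains no circle centred at $0$. So $w$, extended by zero, vanishes somewhere on each such circle, and $\int w_\theta^2\,d\theta\ge\frac14\int w^2\,d\theta$. The Bessel inequality
$$\int_0^1(w_r^2+q^2w^2/r^2)\,r\,dr\ge \mathsf j_q^2\int_0^1w^2\,r\,dr,\qquad q^2=\tfrac14-a^2,$$
now gives the lower bound. Since $\mathsf j_{1/2}=\pi$ and $\mathsf j_q$ is smooth in $q$, the bound equals $\pi^2+a\omega+O(a^2)$ for small $a$. Hence $\Lambda(\omega)>\pi^2$ for $\omega\ne0$.

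For the upper bound, test $L\phi=\lambda\phi$ with $\zeta^2/\phi$, where $\zeta\in C_c^\infty(D)$, and complete the square:
$$\lambda\int\zeta^2\le\int|\nabla\zeta+\tfrac12\zeta\mathbf b|^2=\int\Big(|\nabla\zeta|^2+\frac{\omega^2r^2}4\zeta^2\Big).$$
By density, this holds with $\Lambda(\omega)$ in place of $\lambda$ for all $\zeta\in H_0^1(B\setminus[0,1))$. Take
$$\zeta=r^{1/2}\sin(\theta/2)\,h_1h_2,\qquad h_1=\frac{\sin\pi r}{r},\qquad h_2=e^{-\omega r^2/4}.$$
Since $h_1'h_2'\ge0$, direct computation gives $(-\Delta+\omega^2r^2/4)\zeta\le(\pi^2+\frac32\omega)\zeta$. This proves (a).

### 5.2 Sharpness

**Lemma 8.** *Suppose $v\in N(V)$ is not regular and all $s_j(v)>0$. Then statement 1 of (P) fails for $f_j=Vu$.*

*Proof.* Suppose a spiral with $t=\sum s_j(v)$ exists, and let $v'$ be its lift. By Lemmas 6 and 2, the functions $(1-\varepsilon)v'+\varepsilon v$, for small $\varepsilon$, give infinitely many spirals with the same $t$. ∎

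Let $\mu>\Lambda(\omega)$. Choose $D$ as above with $0<\lambda=\lambda_\omega(D)<\mu$ and eigenfunction $\phi>0$. We construct a solution having $D$ as a pocket. Each local modification below is extended to the whole cover by twisting.

*Step 1: a spiral without critical points.* The equation $y''+(2\nu+1)y'/r=i\omega\nu y$ has a power series solution $y=1+O(r^2)$. Cut it off to the constant $1$ at a small radius, so that $|ry'|<|\nu y|$ everywhere. Then $v_0=\operatorname{Re}(z^\nu y(r))$ has no critical points, and $Lv_0=0$ for small $r$. Its zero set consists of $K$ curves $\Gamma_j$ per period, transversal to $r=1$.

*Step 2: an island.* Near a point where $v_0=t_0>0$, take coordinates $\xi$ with $v_0=t_0+\xi_1$. Subtract a smooth radial bump $\chi(|\xi|)$ supported in a small disc $|\xi|\le\delta<t_0$. Choose $\chi$ nonincreasing, with $\chi(0)>t_0$, and such that $\chi'$ takes the value $-1$ exactly twice, transversally.

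This creates exactly two critical points, both on the negative $\xi_1$-axis. One is a nondegenerate minimum with negative value. The other is a nondegenerate saddle with value greater than $t_0-\delta>0$. The new negative region is therefore a smooth disc.

*Step 3: moving the island.* Compose $v_0$ with the lift of a compactly supported isotopy of $B\setminus\{0\}$, so that this disc becomes $D$. A further diffeomorphism, supported near the saddle and with suitable differential there, makes $\Delta v_0>0$ at the saddle.

Extend $\phi$ smoothly across $\partial D$. In a thin outer collar, both $v_0$ and $-\phi$ have positive outward derivative, the latter by Hopf's lemma. For small $\varepsilon$ we have $-\varepsilon\phi\le v_0$ in the collar. Replace $v_0$ by $-\varepsilon\phi$ on $\overline D$, and interpolate in the collar with a monotone cutoff in the distance to $D$. No critical point appears outside $D$.

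*Step 4: a bounded potential.* Near each $\Gamma_j$, $1\le j\le K$, add
$$\frac{Lv_0}{2|\nabla v_0|^2}\,v_0^2\,\zeta(v_0/\varepsilon),$$
where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. This term vanishes for small $r$. It is $O(\varepsilon|v_0|)$ and has gradient $O(\varepsilon)$. For small $\varepsilon$ it changes neither the zero set nor the critical set.

Now $Lv_0=0$ on the whole zero set. Hence $V_0=Lv_0/v_0$ is smooth and single-valued. It vanishes near the origin, is negative near the saddle, and equals $\lambda$ in $D$.

*Step 5: lowering the potential.* On the nodal domain adjacent to $I_j$, write $u=v_0/c_j$ and set $v=c_j\sinh(Nu)/N$. On the lifts of $D$, keep $v=v_0$. Then $v$ is twisted and $C^2$, and $\|v\|<\infty$. Outside $\overline D$,
$$V:=\frac{Lv}{v}=Nu\coth(Nu)\,V_0-N^2|\nabla u|^2 .$$
This function is bounded. It is nonpositive in fixed neighbourhoods of the origin and of the saddle. On the rest of $B\setminus D$ we have $|\nabla u|\ge c>0$, so
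$$V\le C(1+N)-c^2N^2\le0$$
for large $N$. Thus $V\le\lambda<\mu$ everywhere.

Define the traces by $\varphi_j=v/c_j$ on $I_j$. Then $v\in N(V)$, $s(v)=(1,\dots,1)$, and $v$ has a pocket. Lemma 8 proves (b). ∎

## 6. Proof of Theorem 3

For $0\ne v\in N(V)$, let $Z$ be the union of $\partial B$, $\{0\}$ and the projected zero set. Put
$$\rho(v)=\max_{\overline B}\operatorname{dist}(\cdot,Z).$$
Makai's inequality [11] states that a simply connected planar domain of inradius at most $\rho$ has $\lambda_0\ge1/(4\rho^2)$. By Lemmas 4 and 5,
$$|V|\le M,\quad M\rho(v)^2<\tfrac14\quad\Longrightarrow\quad v\text{ or }-v\text{ is regular}. \tag{10}$$

**Lemma 9.** *There are absolute constants $\varepsilon_1\in(0,\frac14)$ and $C_1$ such that, if $|V|\le M$ and $(M+\omega^2)\rho(v)^2\le\varepsilon_1$, then $K\rho(v)^2\le C_1$.*

*Proof.* Write $\rho=\rho(v)$. By (10) we may assume that $v$ is regular, so $\Omega=B\setminus Z$ is a union of $K$ Jordan domains. Constants denoted $C$ in this proof are absolute.

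*Step 1: a multiplier.* Rescale temporarily so that $\rho=1$. Then $|V|\le\varepsilon_1$, $|\mathbf b|\le\frac12$, and $\int w^2\le4\int|\nabla w|^2$ on $H_0^1(\Omega)$.

For $|g|\le1$, let $w\in H^1_0(\Omega)$ solve $-\Delta w-\mathbf b\cdot\nabla w=g$. Fix any $z_0$ and put $y=we^{-|z-z_0|/8}$. Testing with $we^{-|z-z_0|/4}$ gives
$$\int|\nabla y|^2\le\Big(\frac1{64}+\frac1{16}\Big)\int y^2+C\|y\|_2 .$$
Hence $\|y\|_2\le C$. Local boundedness for the subsolution $|w|$, extended by zero, gives $\|w\|_\infty\le C$.

For small $\varepsilon_1$, a Neumann series therefore yields a solution $p\in1+H_0^1(\Omega)$ of (3) in $\Omega$, with $\frac12\le p\le\frac32$. Jordan domains are regular for the Dirichlet problem, so $p$ is continuous on $\overline B$ and equals $1$ on $Z$. Back in the original scale, Caccioppoli's inequality gives
$$\int_{B\cap B(z_0,\rho)}|\nabla p|^2\le C\qquad\text{for every }z_0. \tag{11}$$

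*Step 2: a global conjugate.* By interior estimates, $\operatorname{dist}(\cdot,Z)|\nabla p|$ is bounded and tends to $0$ at $Z$. So the field $X$ of Section 2 extends continuously across the $C^1$ curves $\Gamma_j$, where it equals $\nabla v$. It is therefore divergence free on the whole cover. Near $r=0$ we have $|v|=O(|z^{\nu-1}|\operatorname{dist}(z,Z))$, and hence $X=O(|z^{\nu-1}|)$.

Normalize $\tilde v$ as in Lemma 1. Then $F$ is twisted and $\tilde v\to0$ at the origin along each $\Gamma_j$. As in Lemma 2, $(-1)^j\tilde v$ increases along $\Gamma_j$. So $F$ has no zeros, and $\psi=\arg F$ satisfies (8) throughout $\{r<1\}$. By (4) and (11), $\beta=\partial_{\bar z}\log F$ satisfies
$$\|\beta\|_{L^2(B\cap B(z_0,\rho))}\le C\qquad\text{for every }z_0. \tag{12}$$

*Step 3: comparison with a harmonic phase.* Set
$$\psi_0=\operatorname{Im}\Big(\nu\log z-\sum_{j=1}^K\log(1-ze^{-i\theta_j})\Big)+\mathrm{const}.$$
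On $r=1$ this function is piecewise constant, with a jump of $\pi$ at each $\theta_j$. Choose the constant so that $\psi_0=j\pi$ on $I_j$. We have
$$\partial_\theta\psi_0=\frac12\sum_{j=1}^K\frac{1-r^2}{|z-e^{i\theta_j}|^2}\ge\frac K4(1-r). \tag{13}$$

The difference $\psi-\psi_0$ is single-valued, and it is bounded by (8) and Lemma 1. Let $q\in H_0^1(B)$ solve $\Delta q=4\operatorname{Im}\partial_z\beta$. Then $\psi-\psi_0-q$ is harmonic in $B\setminus\{0\}$. It lies in $L^2$ and its circle means are $O(1+|\log r|^{1/2})$, so its singularity is removable.

As $r\to1$, $q(r,\cdot)\to0$ in $L^2$, and $\limsup|\psi-\psi_0|\le\pi/2$ at every angle other than the $\theta_j$. Poisson's formula gives
$$|\psi-\psi_0-q|\le\pi/2\quad\text{in }B. \tag{14}$$

*Step 4: a largest disc.* Choose $B(z_0,\rho)\subset\Omega$ and put $d=1-|z_0|\ge\rho$. By (8) and (14), $|\psi_0+q-j\pi|\le\pi$ on a lift of this disc, for some $j$.

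Let $\eta\ge0$ be smooth, radial about $z_0$ and supported in $B(z_0,\rho/2)$, with $\int\eta=1$ and $|\eta|+\rho|\nabla\eta|\le C\rho^{-2}$. Let $g\in H_0^1(B)$ solve $\Delta g=\partial_\theta\eta$. Using (13) and integrating by parts,
$$
\frac{Kd}8\le\int\eta\,\partial_\theta\psi_0\le\frac C\rho+\Big|\int q\,\partial_\theta\eta\Big|\le\frac C\rho+2\int_B|\beta||\nabla g|. \tag{15}
$$

We have $\|\nabla g\|_2\le\|\eta\|_2\le C/\rho$. By (12), the disc $B(z_0,\rho)$ contributes at most $C/\rho$ to the last integral. The Green operator commutes with $\partial_\theta$, so outside this disc the mean value property gives
$$g=\frac1{2\pi}\partial_\theta\log\Big|\frac{z-z_0}{1-\bar z_0z}\Big|=-\frac1{2\pi}\operatorname{Im}\frac{z(1-|z_0|^2)}{(z-z_0)(1-\bar z_0z)} .$$
Since $|1-\bar z_0z|\ge|z-z_0|$, we get $|\nabla g|\le Cd\,|z-z_0|^{-3}$ there.

By (12), $\int|\beta|\le C\rho$ on each square of side $\rho$. Summing over a grid of such squares bounds the remaining contribution by $Cd/\rho^2$. As $d\ge\rho$, (15) yields $Kd\le Cd/\rho^2$. ∎

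**Proof of Theorem 3(a).** Put $c_*=\varepsilon_1/(2C_1)$ and assume $M+\omega^2\le c_*K$. Let $\mathcal P$ be the connected set of pairs $(V,\omega')$ with $|V|\le M$ and $|\omega'|\le|\omega|$. Let $\mathcal C$ be the set of corresponding triples $(V,\omega',v)$ with $v\in N(V)$ and $\|v\|=1$. It is compact by Lemma 3.

The function $\rho$ is continuous on $\mathcal C$, because a nontrivial solution changes sign near each interior zero. By Lemma 9, $K\rho^2\le2C_1$ implies $K\rho^2\le C_1$. So $\mathcal C$ is the disjoint union of the compact sets
$$\mathcal C_1=\{K\rho^2\le C_1\},\qquad \mathcal C_2=\{K\rho^2\ge2C_1\}.$$

Each fibre over $\mathcal P$ is nonempty, and it is connected once $v$ is identified with $-v$. Hence the projections of $\mathcal C_1$ and $\mathcal C_2$ are disjoint compact sets covering $\mathcal P$. The first contains $(0,0)$, by Lemma 9 with $M=\omega=0$. Thus $\mathcal C_2$ is empty.

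By (10), every $V$ with $|V|\le M$ is good, and Proposition 7 applies. ∎

**Proof of Theorem 3(b).** Here $\alpha=\omega=0$. Let $\delta=c/\sqrt K$, with $c$ a small absolute constant, and put
$$z_0=-1+2\delta,\qquad k(z)=\frac{z}{(1-(1-\delta)z)^2},\qquad v_0=\operatorname{Re}\Big[\big(k(z)/k(z_0)\big)^n\Big].$$
The function
$$\frac{zk'}k=\frac{1+(1-\delta)z}{1-(1-\delta)z}$$
has positive real part on $\overline B$. So the twisted harmonic function $v_0$ has exactly $K$ simple zeros per period on $r=1$. It defines traces with $s=(1,\dots,1)$.

On $B(z_0,\delta)$ we have $|k'/k|\le C\delta$, so $n\log k$ oscillates there by at most $CK\delta^2$. For small $c$ it follows that $\frac12\le v_0\le2$ on the corresponding lift of this disc.

Fix a smooth radial function $w$ on $\mathbb C$ that equals $-J_0(20|z|)$ up to a radius slightly beyond its first zero, is positive afterwards, and equals $1$ for $|z|\ge\frac14$. Then $|\Delta w|\le C|w|$. Let $\chi$ be a standard cutoff equal to $1$ on $B(z_0,\delta/4)$ and supported in $B(z_0,\delta/2)$. Put
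$$v=\chi\,w\big((z-z_0)/\delta\big)+(1-\chi)v_0,$$
extended by twisting.

Interior estimates for $v_0$ give $|\Delta v|\le C\delta^{-2}|v|$. Thus $v\in N(V)$ for some $V$ with $|V|\le C_*K$, and $v$ has a pocket. Lemma 8 completes the proof. ∎
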